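\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{ex}{Example}
\newtheorem{rem}{Remark}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\pf}{\noindent{\bf Proof.} }

\begin{document}

\begin{center}
{\bf\large Primitivity of prime algebras of quadratic growth}\\
\vspace{7mm}
AMS Subject Classification: 16P90, 16D60, 16R20\\
Keywords: quadratic growth, primitivity, polynomial identities, generic matrices.
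\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that a finitely generated prime algebra of quadratic growth over an uncountable field is primitive, satisfies a polynomial identity, or has a nonzero nil ideal. This was known for monomial algebras and for Goldie algebras; here no structural hypothesis is made. The result follows from a finiteness theorem valid over every field: in a prime non-PI algebra of quadratic growth, the nonzero prime ideals of infinite codimension have nonzero intersection.
\end{abstract}

\section{Introduction}

We consider finitely generated algebras with $1$ over a field $k$. A \emph{frame} of such an algebra $A$ is a finite dimensional generating subspace $V$ containing $1$. We say that $A$ has \emph{at most quadratic growth} if there is a constant $C$ with
\begin{equation}\label{eq:growth}
\dim_k V^n\ \le\ Cn^2\qquad\text{for all } n\ge 1.
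\end{equation}
A prime algebra of linear growth is a finite module over its centre \cite{SW}, and by Bergman's gap theorem the next possible rate of growth is quadratic. Quadratic growth is thus the first case in which a prime algebra can fail to be PI. One expects such an algebra then to have a faithful simple module, unless its Jacobson radical prevents this.

Small asked whether this is so for Noetherian algebras \cite[Question 3.2]{B1}. Bell \cite{B2} gave a positive answer over uncountable fields, for all prime Goldie algebras of quadratic growth. Bell and Smoktunowicz \cite{BS} proved that a prime monomial algebra of quadratic growth is primitive or has nonzero Jacobson radical. Their question about monomial algebras of arbitrary growth was settled in the finitely presented case by Bell and Pekcagliyan \cite{BP}, and was later taken up by Okni\'nski \cite{Ok}. Farkas and Small \cite{FS} obtained a trichotomy of the same kind for just infinite algebras over uncountable fields. Each of these results depends on special structure: regular elements, a basis of words, or a scarcity of ideals. This leaves the following question.

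\begin{quest}\label{quest}
Is every finitely generated prime algebra of quadratic growth either primitive, PI, or non-semiprimitive?
\end{quest}

Our main result answers it over all uncountable fields. Here \emph{primitive} means both left and right primitive.

\begin{thm}\label{thm:main}
Let $k$ be an uncountable field and let $A$ be a finitely generated prime $k$-algebra of at most quadratic growth. Then $A$ is primitive, or $A$ satisfies a polynomial identity, or $A$ has a nonzero nil ideal.
\end{thm}

The third alternative does occur \cite{SV}. The statement is false for cubic growth, as the polynomial ring over the complex Weyl algebra shows. Since a prime Goldie ring has no nonzero nil ideals, Theorem \ref{thm:main} contains the theorem of \cite{B2}. It also determines the primitive ideals of every algebra $A$ of at most quadratic growth over an uncountable field. A prime $P$ is primitive exactly when $A/P$ is finite dimensional, or is semiprimitive and not PI. In particular, the left and right primitive ideals of $A$ are the same.

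The work lies in the following theorem, which holds over any field.

\begin{thm}\label{thm:finite}
Let $A$ be a finitely generated prime algebra of at most quadratic growth that is not PI. Then there are finitely many nonzero prime ideals such that every nonzero prime ideal of infinite codimension contains one of them.
\end{thm}

The passage from Theorem \ref{thm:finite} to Theorem \ref{thm:main} uses an argument of Farkas and Small. It needs an uncountable field, and we do not answer Question \ref{quest} over countable fields.

The main difficulty is to bound the number of primes $P$ with $\GK A/P=1$, which we call \emph{curves}. Bell \cite{B2} does this for a domain by comparing $A/[x,A]$ with the centralizer of $x$, which is small. In a general prime algebra no such bound on centralizers is available. Moreover, a given element might a priori be algebraic modulo almost every curve. We therefore replace $x$ by a generic $d\times d$ matrix over $V$. Two ranks attached to this matrix are divisible by $d$ and $d^2$, so after normalization they take only finitely many values. By degenerating a large generic matrix to a block diagonal one, we deduce that a generic matrix of one fixed size is transcendental modulo \emph{every} curve. A separate argument shows that this can happen for only finitely many curves of height one.

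In Section 2 we set up the ranks and the generic matrices. In Section 3 we collect the facts about primitive and PI algebras that we need, and reduce Theorem \ref{thm:main} to Theorem \ref{thm:finite}. In Section 4 we prove both theorems.

\section{Ranks and generic pencils}

In this section $A$ is any algebra with a frame $V$ satisfying (\ref{eq:growth}), and $v_1,\ldots,v_g$ is a basis of $V$. For a commutative $k$-algebra $K$ we write $A_K=A\otimes_kK$ and $V_K=V\otimes_k K$. Modules are left modules unless we say otherwise. We begin with two observations that are used repeatedly.

\begin{rem}\label{rem:chain}
Suppose that a division ring acts on a module and commutes with $A$, and let $U$ be a subspace. Then the spans of $U\subseteq VU\subseteq V^2U\subseteq\cdots$ over the division ring increase strictly until they reach a submodule.
\end{rem}

\begin{rem}\label{rem:pid}
Let $G$ be a module over a commutative principal ideal domain $R$, and let $\pi$ be a prime element. Taking dimensions over $R/(\pi)$, we have
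\[ \dim G/\pi G\ \le\ \operatorname{rank}_RG+\dim\{x\in G:\pi x=0\}. \]
Indeed, equality holds for finitely generated modules, and any finite set independent modulo $\pi G$ is independent modulo $\pi$ in the submodule that it generates.
\end{rem}

Let $K$ be an extension field of $k$. An $A_K$-module is \emph{locally finite} if each of its elements generates a finite dimensional submodule. We write $M_\fin$ for the largest locally finite submodule of $M$. Its formation commutes with extension of $K$. Since $A$ is finitely generated, an extension of locally finite modules is locally finite, so $(M/M_\fin)_\fin=0$. We say that $M$ has \emph{linear growth with constant $e$} if $\limsup_n (\dim_K V^nU)/n\le e$ for every finite dimensional subspace $U$. This property passes to subquotients, and it suffices to check it for one generating subspace $U$.

Our first tool is a rank for modules. It is built from the products of independent generic elements that Bell and Smoktunowicz \cite{BS} used for graded algebras. Let $K(X)$ be the rational function field in variables $x_{a,i}$, with $1\le a\le g$ and $i\in\mathbb Z$. Let $\sigma$ be the $K$-automorphism $x_{a,i}\mapsto x_{a,i+1}$. The skew polynomial ring $K(X)[\phi;\sigma]$ is a principal left and right ideal domain.

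\begin{defn}
For an $A_K$-module $M$, make $M\otimes_KK(X)$ a module over $K(X)[\phi;\sigma]$ by
\[ \phi(m\otimes\alpha)\ =\ \sum_{a=1}^g v_am\otimes x_{a,0}\,\sigma(\alpha). \]
The torsion-free rank of this module is denoted by $\rk M$.
\end{defn}

Thus $\rk M$ is the largest number of elements $m_j\in M$ for which the vectors $\phi^im_j$, $i\ge0$, are linearly independent over $K(X)$. It is unchanged by extension of $K$. Module homomorphisms commute with $\phi$, so $\rk$ is additive on short exact sequences.

\begin{lem}\label{lem:rank}
\begin{enumerate}
\item An element $m\in M$ is torsion over $K(X)[\phi;\sigma]$ if and only if $A_Km$ is finite dimensional. In particular, $\rk M=0$ if and only if $M$ is locally finite.
\item If $M$ has linear growth with constant $e$, then $\rk M\le e$. Moreover, if $q\in M_d(V_K)$ acts on the column space $M^d$, then $M^d$ has rank at most $de$ over $K[q]$.
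\item Let $\cO=K[[\lambda]]$ and $K'=K((\lambda))$. If $\lambda$ acts injectively on an $A_\cO$-module $\cN$, then $\rk(\cN/\lambda\cN)\le\rk(\cN\otimes_\cO K')$.
\end{enumerate}
\end{lem}

Here and below, the rank over $K[q]$ means the rank over a polynomial ring whose variable acts as $q$.

\medskip
\pf (1) The element $m$ is torsion exactly when all the $\phi^nm$ lie in $U\otimes K(X)$ for some finite dimensional $U\subseteq M$. We have
\[ \phi^nm\ =\ \sum v_{a_0}\cdots v_{a_{n-1}}m\otimes x_{a_0,0}\cdots x_{a_{n-1},n-1}, \]
and the monomials in this sum are distinct. So the condition says that $A_Km\subseteq U$.

(2) If $r$ elements of $U$ are independent over $K(X)[\phi;\sigma]$, then $\dim V^nU\ge r(n+1)$. If $r$ elements of $U^d$ are independent over $K[q]$, then $d\dim V^nU\ge r(n+1)$.

(3) Lift an independent set from $\cN/\lambda\cN$ to elements $m_j\in\cN$. A linear relation among the $\phi^im_j$ over $K'(X)$ can be scaled to have coefficients in $\cO[X]$, not all divisible by $\lambda$. It then holds in $\cN\otimes_\cO\cO[X]$, and it reduces to a non-trivial relation modulo $\lambda$. \qed

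\begin{defn}
A nonzero module $N$ is \emph{critical} if $N_\fin=0$ and $N/N'$ is locally finite for every nonzero submodule $N'$.
\end{defn}

Any two nonzero submodules of a critical module meet. If $\rk M<\infty$, then $M/M_\fin$ has a finite filtration with critical factors. To see this, take a longest chain of submodules $M'\subseteq M$ with $(M/M')_\fin=0$.

We use Gabriel's quotient of the category of $A_K$-modules by the locally finite modules \cite{Ga}. In this category a critical module $N$ is simple, and a module $M$ has length at most $\rk M$. The localization $\widetilde N$ of $N$ is its largest essential extension with $\widetilde N/N$ locally finite. It is again critical, and $\Hom(M,\widetilde N)$ is the group of morphisms from $M$ to $N$ in the quotient category. Consequently $D_N:=\End(\widetilde N)$ is a division ring, and
\begin{equation}\label{eq:hom}
\dim_{D_N}\Hom(M,\widetilde N)\ \le\ \rk M.
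\end{equation}

\begin{lem}\label{lem:end}
Let $N$ be critical and of linear growth. Then either $D_N$ is finite dimensional over $K$, or it contains an element $\theta$ transcendental over $K$. In the latter case, every finitely generated submodule of $\widetilde N$ spans a finite dimensional space over $K(\theta)$.
\end{lem}

\pf Fix a nonzero $\eta\in\widetilde N$ and put $b_n=\dim_KV^nK\eta$. Let $U\subseteq\widetilde N$ be finite dimensional. Since $\widetilde N/A_K\eta$ is locally finite, there are a finite dimensional $U'\supseteq U$ and a constant $c\ge\dim U'$ with $VU'\subseteq U'+V^cK\eta$. By induction $V^nU'\subseteq U'+V^{n+c}K\eta$, and so
\begin{equation}\label{eq:shift}
\dim_K V^nU\ \le\ b_{n+c}+c\qquad\text{for all }n.
\end{equation}
Taking $\eta\in N$ shows that $\widetilde N$ has linear growth, say with constant $e$.

Let $L\subseteq D_N$ be a finite field extension of $K$. By Remark \ref{rem:chain}, $V^nL\eta$ has dimension at least $n+1$ over $L$, and hence $[L:K]\le e$. If $D_N$ is algebraic over $K$, it therefore has a maximal subfield of finite degree over $K$. This makes $D_N$ finite dimensional \cite[(15.8)]{Lam}.

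Now let $\theta\in D_N$ be transcendental. For a finite dimensional $K$-subspace $U$, the increments of the sequence $\dim(U+\theta U+\cdots+\theta^iU)$ are non-increasing, and their limit is $\dim_{K(\theta)}K(\theta)U$. Thus
\[ \dim_{K(\theta)}K(\theta)U\ \le\ \dim_K(U+\theta U)-\dim_KU. \]
Take $U=V^nK\eta$ and apply (\ref{eq:shift}) to $K\eta+K\theta\eta$. We obtain $\dim_{K(\theta)}K(\theta)V^n\eta\le b_{n+c}-b_n+c$. Since $b_n=O(n)$, the right side is bounded along an infinite set of $n$. Hence $K(\theta)A\eta$ is finite dimensional, and $\eta$ was arbitrary. \qed

\medskip
We now introduce the modules to which these notions will be applied.

\begin{defn}
A \emph{pencil} of size $d$ over $K$ is a matrix $p\in M_d(V_K)$. It is \emph{generic} if its $gd^2$ coefficients are algebraically independent over $k$. Several pencils are \emph{jointly generic} if all their coefficients together are algebraically independent. We put
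\[ M(p)\ =\ A_K^d/A_K^d\,p, \]
where the elements of $A_K^d$ are rows.
\end{defn}

For any module $N$, the space $\Hom(M(p),N)$ is the kernel of $p$ on the column space $N^d$. In particular, $p$ has a nonzero kernel on $S^d$ whenever $S$ is a nonzero quotient of $M(p)$.

Any two generic pencils of the same size can be identified after extending scalars. A convenient model is the following. Let $t$ be generic with coefficient field $F$, and let $T$ be an indeterminate. Since $1\in V$, the pencil $t-T$ over $F(T)$ is generic, and
\begin{equation}\label{eq:model}
M(t-T)\ =\ A_F^d\otimes_{F[T]}F(T),
\end{equation}
where $T$ acts on $A_F^d$ as right multiplication by $t$.

\begin{lem}\label{lem:pencil}
Let $p$ be a generic pencil of size $d$ over $K$.
\begin{enumerate}
\item Right multiplication by $p$ is injective on $A_K^d$, and $M(p)$ has linear growth with constant $4Cd$. In particular $\mu(d):=\rk M(p)\le 4Cd$.
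\item If $p$ and $q$ are jointly generic of size $d$, then $q$ is injective on $M(p)^d$. Its cokernel has dimension $\rho(d)\le4Cd^2$, depending only on $d$.
\item For an arbitrary pencil $q$ of size $d$ over $K$, the rank of $M(p)^d$ over $K[q]$ is at most $\rho(d)$.
\end{enumerate}
\end{lem}

\pf (1) We may take $p=t-T$. Injectivity follows by clearing denominators and looking at the leading coefficient in $T$. If $r$ rows with entries in $V_F^n$ are independent in (\ref{eq:model}), then their products with $1,t,\ldots,t^n$ are independent over $F$. Hence $r(n+1)\le d\dim V^{2n}\le4Cdn^2$.

(2) We may take $q=t'-T'$, where $p,t'$ are jointly generic over $K$ and $T'$ is a further indeterminate. Then $q$ is injective on $M(p)^d\otimes K(T')$, and the dimension of its cokernel is the rank of $M(p)^d$ over $K[t']$. Now use Lemma \ref{lem:rank}(2).

(3) Let the coefficients of $t'$ be indeterminates over $K$. If finitely many vectors $q^im_j$ are linearly independent, then so are the vectors $(t')^im_j$, which specialize to them. Thus the rank for $q$ is at most the rank for $t'$, which is $\rho(d)$. \qed

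\begin{ex}
Let $A=k[x,y]$ and let $V$ be spanned by $1,x,y$. For $d=1$, the module $M(p)$ is the coordinate ring of a generic line, and $\rho(1)=1$ counts the intersection of two such lines. In general one may think of $M(p)$ as a generic hyperplane section, of $\mu$ as its degree, and of $\rho$ as an intersection number.
\end{ex}

The next result is essential to the proof. Its use of division algebras resembles that in the regularity lemma for noncommutative rank \cite{IQS}.

\begin{prop}\label{prop:integral}
The numbers $\mu(d)/d$ and $\rho(d)/d^2$ are integers.
\end{prop}

\pf Let $R=k[z_1,\ldots,z_d][y;\tau]$, where $\tau$ permutes the $z_i$ cyclically, and let $Z$ be its centre. The ring $R\otimes_kR$ is an iterated skew polynomial ring, hence a domain, and it is finite over $Z\otimes_kZ$. Inverting the nonzero elements of $Z\otimes_kZ$, we obtain a field $K$ and central division $K$-algebras $D_1,D_2$ of degree $d$ such that $D_1\otimes_KD_2$ is a division algebra. These properties survive purely transcendental extensions of $K$. After such an extension, we can choose $p\in V\otimes_k D_1$ and $q\in V\otimes_k D_2^\op$ whose coordinates are distinct indeterminates. Over the algebraic closure $\overline K$ they become jointly generic pencils of size $d$.

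Let $N=(A\otimes_kD_1)/(A\otimes_kD_1)p$. Over $\overline K$ this $A_K$-module becomes a direct sum of $d$ copies of $M(p)$, so $\rk N=d\mu(d)$. The action of $D_1$ commutes with that of $A$. Therefore $N\otimes_K K(X)$ is a module over the principal ideal domain $(D_1\otimes_KK(X))[\phi;\sigma]$. This ring is free of rank $d^2$ over $K(X)[\phi;\sigma]$, and its cyclic torsion modules are finite dimensional over $K(X)$. Hence $d^2$ divides $\rk N$.

The element $q$ acts on $N\otimes_KD_2^\op$, through $A$ on the first factor and by left multiplication on the second. This action commutes with the action of $D_1$ on $N$ and with right multiplication on $D_2^\op$. The cokernel is thus a vector space over $D_1\otimes_KD_2$, and its dimension over $K$ is divisible by $d^4$. Over $\overline K$ it is a sum of $d^2$ copies of the cokernel of $q$ on $M(p)^d$. Hence $d^4$ divides $d^2\rho(d)$. \qed

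\medskip
By Lemma \ref{lem:pencil} and Proposition \ref{prop:integral}, the pair $(\mu(d)/d,\rho(d)/d^2)$ takes only finitely many values. The same holds for the opposite algebra $A^\op$. We fix an infinite set $\Sigma\subseteq\{1!,2!,3!,\ldots\}$ on which both pairs are constant, and let $d_0$ be its least element. Every $d\in\Sigma$ has the form $sd_0$, and for both $A$ and $A^\op$ we have
\begin{equation}\label{eq:stable}
\mu(d)=s\mu(d_0),\qquad \rho(d)=s^2\rho(d_0).
\end{equation}

\section{Primitivity and polynomial identities}

We shall use the following known results about a finitely generated algebra $B$ with frame $V$.

\begin{enumerate}
\item[(a)] (Bergman \cite[Theorem 2.5 and its proof]{KL}.) Either $\dim V^n=O(n)$, or $\dim V^n\ge\binom{n+2}{2}$ for all $n$.
\item[(b)] (Small and Warfield \cite{SW}.) If $B$ is prime of GK dimension one, then it is a finite module over its centre, and its proper factor rings are finite dimensional.
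\item[(c)] (Irving and Small \cite{IS}.) If $B$ is prime, has finite GK dimension, and satisfies the ascending chain condition on left and right annihilators, then $B$ is Goldie. Every nonzero ideal then contains a regular element.
\item[(d)] (See \cite{MR,Ro}.) If $B$ is PI, then it has finitely many minimal primes, and its primitive factor rings are finite dimensional. By Shirshov's theorem, $B$ is finite dimensional if every word in its generators is algebraic.
\item[(e)] (Amitsur \cite{Am}.) If the field is uncountable, then the Jacobson radical of $B$ is nil. If $h\in B$ is transcendental, then $h-\lambda$ is a unit for at most countably many scalars $\lambda$.
\end{enumerate}

The following criterion is a form of the argument of Farkas and Small \cite{FS}, which is also used in \cite{B2}. We include the proof.

\begin{prop}\label{prop:criterion}
Let $A$ be a finitely generated prime algebra over an uncountable field, with no nonzero nil ideal and no polynomial identity. Suppose that a nonzero ideal $H$ lies in every nonzero prime of infinite codimension. Then $A$ is primitive.
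\end{prop}

\pf By symmetry it suffices to prove left primitivity. Let $\mathcal P$ be the set of nonzero primes not containing $H$. They all have finite codimension, and we claim that $\mathcal P$ is countable.

Let $I$ be the intersection of the members of $\mathcal P$ of codimension at most $n$. Then $A/I$ is PI, so there are finitely many primes minimal over $I$, all nonzero. A member $P$ of codimension at most $n$ contains one of them, say $Q$. Then $Q$ does not contain $H$, so it has finite codimension and is a maximal ideal. Thus $P=Q$, and the claim follows.

\vskip 2mm
\noindent{\bf Case I:} $H$ contains a transcendental element $h$.
\vskip 2mm
\noindent For each $P\in\mathcal P$, the element $h-\lambda$ is a unit modulo $P$ for all but finitely many $\lambda$. By (e) we can choose $\lambda\ne0$ such that $h-\lambda$ is not a unit of $A$ but is a unit modulo every $P\in\mathcal P$. It is then a unit modulo every nonzero prime.

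Suppose that $A$ is not left primitive. Then every maximal left ideal contains a nonzero prime. So an element that is a unit modulo every nonzero prime has a left inverse. This applies to $h-\lambda$, and then to its left inverse. Hence $h-\lambda$ is a unit, a contradiction.

\vskip 2mm
\noindent{\bf Case II:} $H$ is algebraic.
\vskip 2mm
\noindent Let $H_1,H_2,\ldots$ list the ideals $H$ and $H\cap P$, $P\in\mathcal P$, with repetitions if necessary. They are nonzero, and every nonzero prime contains one of them. By (e), $A$ is semiprimitive, and so is $eAe$ for every idempotent $e$. If $e\neq0$, the nonzero algebraic ideal $eH_ne$ of $eAe$ is therefore not nil, and so it contains a nonzero idempotent.

Starting from $e_0=1$, choose nonzero idempotents $e_n\in e_{n-1}H_ne_{n-1}$. The proper left ideals $A(1-e_n)$ form an ascending chain, so they lie in one maximal left ideal. No $e_n$ annihilates the corresponding simple module. Its annihilator is thus a prime containing no $H_n$, and so it is zero. \qed

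\section{Proofs}

In this section $k$ is arbitrary and $A$ satisfies (\ref{eq:growth}). We first deal with the primes of GK dimension greater than one.

\begin{defn}
A factor $I/I'$, where $I\supseteq I'$ are ideals, is \emph{large} if there is an $x\in I$ such that $\sum_{i+j\le n}V^ixV^j$ has dimension at least $\binom{n+2}{2}$ modulo $I'$ for every $n$.
\end{defn}

\begin{rem}\label{rem:large}
A chain of ideals has at most $2C$ large factors. Indeed, $m$ large factors give $\dim V^{n+c}\ge m\binom{n+2}{2}$ for some $c$ and all $n$.
\end{rem}

The next proposition is an ungraded counterpart of the results of \cite[Section 3]{BS}.

\begin{prop}\label{prop:two}
There are at most $2C$ primes $Q$ with $\GK A/Q>1$.
\end{prop}

\pf Let $B=A/Q$ be such a factor ring. We show that every nonzero ideal $I$ of $B$ is large.

Apply the construction of $\phi$ to $B$ as a \emph{right} module. Let $\Omega$ be the quotient division ring of $k(X)[\phi;\sigma]$, and let $E$ be the $\Omega$-space obtained by localizing $B\otimes k(X)$. Since $B$ is prime and infinite dimensional, it has no nonzero finite dimensional right ideal. So $B$ embeds in $E$ by Lemma \ref{lem:rank}(1). Left multiplication makes $E$ a $B$-module, and this action is $\Omega$-linear. Pick a nonzero $x\in I$.

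If $\Omega Bx$ is infinite dimensional over $\Omega$, Remark \ref{rem:chain} gives $\Omega$-independent elements $x_i\in V^ix$ for $i\ge0$. The elements $\phi^jx_i\in V^ixV^j\otimes k(X)$ are then independent over $k(X)$, so $I$ is large. Otherwise, as $B$ acts faithfully on $Bx$, it embeds in the Artinian ring $\End_\Omega(\Omega Bx)$. By (c), $I$ contains a regular element $z$. Then $\dim zV^n\ge\binom{n+2}{2}$ by (a), and again $I$ is large.

Now list distinct primes $Q_1,\ldots,Q_m$ of the given kind so that $Q_i\not\subseteq Q_j$ for $i<j$. Put $I_0=A$ and $I_j=Q_1\cap\cdots\cap Q_j$. Each $I_{j-1}/I_j$ is isomorphic as a bimodule to a nonzero ideal of $A/Q_j$, and so it is large. Remark \ref{rem:large} gives $m\le2C$. \qed

\medskip
We turn to the curves, that is, the primes $P$ with $\GK A/P=1$.

\begin{defn}
Let $p$ be a generic pencil of size $d$ and let $M=M(p)$. A curve $P$ is \emph{visible in size $d$} if $M\ne PM$. It is \emph{attached in size $d$} if $M\ne M_\fin+PM$.
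\end{defn}

These conditions do not depend on $p$ or on the field over which we work.

\begin{lem}\label{lem:visible}
Let $P$ be a curve, and let $M=M(p)$ with $p$ generic of size $d$.
\begin{enumerate}
\item The module $M/PM$ is finite dimensional, and each of its simple quotients has annihilator $P$ in $A$.
\item The curve $P$ is visible in size $d$ if and only if a generic pencil of size $d$ is transcendental modulo $P$ over its coefficient field. In particular, visibility is the same for $A$ and $A^\op$.
\item The curve $P$ is visible in all sufficiently large sizes.
\end{enumerate}
\end{lem}

\pf We use (\ref{eq:model}). By (a), $A/P$ has linear growth, so $(A/P)_F^d$ has finite rank over $F[T]$. This rank is $\dim M/PM$, and it is zero exactly when $t$ is algebraic modulo $P$. This proves (2) and the first part of (1). The same argument shows that $M=QM$ for every ideal $Q$ of finite codimension. The annihilator in $A$ of a simple quotient of $M/PM$ is a prime containing $P$, so it equals $P$ by (b).

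For (3), choose $b\in A$ transcendental modulo $P$, using (b). Writing $b$ as a sum of words of equal length over $V$, we can factor it as $b=h_1\cdots h_n$, where the $h_i$ are rectangular matrices over $V$. Place the $h_i$ cyclically in a block matrix $h$. Then $h^n$ is block diagonal and has $b$ as one of its blocks. So $h$ is a pencil that is transcendental modulo $P$, and it remains so when padded with zeros. The generic pencil specializes to it, and is therefore also transcendental modulo $P$. \qed

\medskip
A visible curve need not be attached. The next lemma uses primeness to show that it is attached on at least one side.

\begin{lem}\label{lem:sides}
Suppose that $A$ is prime and not PI. If a curve $P$ is visible in size $d$, then it is attached in size $d$ for $A$ or for $A^\op$.
\end{lem}

\pf Let $t$ and $F$ be as in (\ref{eq:model}) and put $\Lambda=M_d(A_F)$. Since $F$ is purely transcendental over $k$, the $F$-algebra $\Lambda$ is prime. It is not PI, and it has no nonzero finite dimensional left ideal.

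Suppose that $P$ is attached on neither side. The module $\Lambda\otimes_{F[t]}F(t)$ is a sum of $d$ copies of $M(t-T)$. Write $1\otimes1$ as a locally finite element plus an element of $P(\Lambda\otimes_{F[t]}F(t))$, and clear denominators. We obtain an $a\in\Lambda$, congruent modulo $P$ to a nonzero polynomial in $t$, such that $Y=\Lambda aF[t]$ has finite rank as a right $F[t]$-module. In the same way we obtain a $b\in\Lambda$, congruent modulo $P$ to a nonzero polynomial in $t$, such that $F[t]b\Lambda$ has finite rank as a left $F[t]$-module.

We claim that there is a nonzero $f_0\in F[t]$ such that $Yf_0/Yf_0h$ is finite dimensional for every nonzero $h\in F[t]$. Let $U$ be a frame of $\Lambda$ and put $Y_i=U^iaF[t]$. Choose $n$ so that $Y_n$ has the same rank as $Y$, and a nonzero $f\in F[t]$ with $Y_{n+1}f\subseteq Y_n$. Let $Y_n$ be generated over $F[t]$ by $r$ elements, and put $f_0=f^{r+1}$. Then $Y_{n+i}f_0\subseteq Y_n$ for $0\le i\le r+1$.

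Let $h\in F[t]$ be irreducible and let $h'\in F[t]$ be nonzero. For $0\le i\le r+1$, the submodule $Y_{n+i}f_0h'$ of $Y_n$ has at most $r$ generators. So its image in $Yf_0h'/Yf_0h'h$ has dimension at most $r$ over $F[t]/(h)$. Two consecutive images therefore coincide. By Remark \ref{rem:chain}, $Yf_0h'/Yf_0h'h$ is finite dimensional. The claim follows by factoring an arbitrary polynomial into irreducibles.

If $w\in\Lambda$ satisfies $hw=0$ for some nonzero $h\in F[t]$, then the left ideal $Yf_0w$ is a quotient of $Yf_0/Yf_0h$. It is finite dimensional and hence zero.

Now let $J$ be the annihilator of the finite dimensional right $\Lambda$-module $F(t)\otimes_{F[t]}F[t]b\Lambda$. Since $\Lambda$ is not PI, $J\neq0$. Every $w\in bJ$ is killed on the left by a nonzero polynomial in $t$. Thus $af_0bJ=0$, and $af_0b=0$ by primeness. But $af_0b$ is congruent modulo $P$ to a nonzero polynomial in $t$. This contradicts the visibility of $P$. \qed

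\medskip
We come to the central step. Suppose that a curve is attached in a large size but is not visible in size $d_0$. When the large pencil degenerates to blocks of size $d_0$, its points of intersection with the curve must go to infinity. We show that this would force one of the two ranks to drop, contrary to (\ref{eq:stable}).

\begin{prop}\label{prop:degenerate}
If a curve $P$ is attached in some size $d\in\Sigma$, then it is visible in size $d_0$.
\end{prop}

\pf Suppose that $P$ is not visible in size $d_0$, and write $d=sd_0$. Over a sufficiently large algebraically closed field $K$, choose jointly generic pencils $p_1,\ldots,p_s,q_1,\ldots,q_s$ of size $d_0$ and $u$ of size $d$. Let $\cO=K[[\lambda]]$ and $K'=K((\lambda))$, and put
\[ p_0=\operatorname{diag}(p_1,\ldots,p_s),\qquad q_0=\operatorname{diag}(q_1,\ldots,q_s),\qquad p=p_0+\lambda u. \]
Then $p$ is a generic pencil over $K'$. By hypothesis the finite dimensional module
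\[ S\ =\ M(p)/\bigl(M(p)_\fin+PM(p)\bigr) \]
is nonzero.

\vskip 2mm
\noindent{\bf Step 1:} a separated lattice that maps onto $S$.
\vskip 2mm
\noindent Let $\cM=A_\cO^d/A_\cO^dp$. By Lemma \ref{lem:pencil}(1), right multiplication by $p_0$ is injective on $A_K^d$, and so $\lambda$ is injective on $\cM$. Put
\[ \cN=\cM\Big/\bigcap_n\lambda^n\cM,\qquad N=\cN\otimes_\cO K'. \]
Then $\lambda$ is injective on $\cN$, we have $\bigcap_n\lambda^n\cN=0$, and
\[ \cN/\lambda\cN\ =\ M(p_0)\ =\ M(p_1)\oplus\cdots\oplus M(p_s). \]
The module $N$ is a quotient of $M(p)$. By Lemma \ref{lem:rank}(3) and (\ref{eq:stable}),
\[ \rk N\ \ge\ s\mu(d_0)\ =\ \mu(d)\ =\ \rk M(p). \]
So the kernel of $M(p)\to N$ is locally finite, and $S$ is a quotient of $N$.

Let $\mathcal S$ be the image of $\cN$ in $S$. Then $\mathcal S/\lambda\mathcal S$ is a quotient of $M(p_0)/PM(p_0)$, which is zero. Thus $\mathcal S=\lambda\mathcal S$ is a $K'$-subspace, and since it spans $S$, it equals $S$. Therefore $\cN$ maps onto $S$.

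\vskip 2mm
\noindent{\bf Step 2:} a deformation of $q_0$ that is singular on $S^d$.
\vskip 2mm
\noindent For a pencil $x$ of size $d$, let $\Phi(x)$ be its determinant on $S^d$. This is a polynomial over $K'$ in the coefficients of $x$. Since $S$ is a nonzero quotient of $M(p)$, we have $\Phi(p)=0$.

Because $P$ is not visible in size $d_0$, each $p_i$ and each $q_i$ is left invertible modulo $P$. By Lemma \ref{lem:visible}(2), each is also algebraic over $K$ modulo $P$. Their eigenvalues on $S^{d_0}$ therefore lie in $K^\times$. Hence $\Phi(p_0)$ and $\Phi(q_0)$ lie in $K^\times$.

Choose $e\in\mathbb Z$ so that $\Psi=\lambda^e\Phi$ has coefficients in $\cO$ and has nonzero reduction $\overline\Psi$. From $\Psi(p)=0$ we get $\overline\Psi(p_0)=0$, which forces $e>0$. It follows that $\overline\Psi(q_0)=0$ as well.

Choose a pencil $w$ over $K$ with $\overline\Psi(q_0+w)\ne0$. The polynomial $\Psi(q_0+zw)\in\cO[z]$ has a nonzero reduction that vanishes at $z=0$. By Weierstrass preparation, it has a root $z_0$ in the maximal ideal of the valuation ring of a finite extension of $K'$. This valuation ring is finite and free over $\cO$, and its residue field is $K$. Extending scalars to it therefore preserves the conclusions of Step 1. We make this extension and keep the same notation, with $\lambda$ now a uniformizer of the larger ring. The pencil $q=q_0+z_0w$ is defined over $\cO$, reduces to $q_0$, and satisfies $S^d/qS^d\ne0$.

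\vskip 2mm
\noindent{\bf Step 3:} two computations of a cokernel.
\vskip 2mm
\noindent Let $G=\cN^d/q\cN^d$. Modulo $\lambda$, the action of $q$ on $\cN^d$ is the direct sum of the actions of $q_j$ on $M(p_i)^{d_0}$, for $1\le i,j\le s$. By Lemma \ref{lem:pencil}(2) and (\ref{eq:stable}), this reduced action is injective, and
\[ \dim_KG/\lambda G\ =\ s^2\rho(d_0)\ =\ \rho(d). \]
Injectivity modulo $\lambda$ shows that $G$ is torsion-free over $\cO$. Together with $\bigcap_n\lambda^n\cN=0$, it also shows that $q$ is injective on $\cN^d$, and hence on $N^d$. By Remark \ref{rem:pid} and Lemma \ref{lem:pencil}(3),
\[ \operatorname{rank}_\cO G\ =\ \dim_{K'}N^d/qN^d\ \le\ \operatorname{rank}_{K'[q]}N^d\ \le\ \rho(d). \]

By Steps 1 and 2, $G$ maps onto the nonzero $K'$-space $S^d/qS^d$. The kernel $G_0$ is torsion-free of rank less than $\rho(d)$. Since $\lambda$ acts bijectively on $G/G_0$, the space $G_0/\lambda G_0\cong G/\lambda G$ has dimension $\rho(d)$. This contradicts Remark \ref{rem:pid}. \qed

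\medskip
It remains to bound the curves attached in a single size. A curve has \emph{height one} if it is nonzero and contains no smaller nonzero prime.

\begin{prop}\label{prop:fixed}
Suppose that $A$ is prime and not PI. For each $d$, only finitely many curves of height one are attached in size $d$.
\end{prop}

\pf Let $M=M(p)$, with $p$ generic of size $d$ over $K$. If $P$ is attached in size $d$, then $M/M_\fin$ has a finite dimensional simple quotient $S_P$ with annihilator $P$ in $A$, by Lemma \ref{lem:visible}(1). The pencil $p$ is singular on $S_P^d$.

Fix a finite filtration of $M/M_\fin$ with critical factors. Considering the first term with nonzero image in $S_P$, we see that $S_P$ is a quotient of one of the factors. So it suffices to fix a factor $N$ and to bound the size of a finite set $\mathcal C$ of curves of height one such that $N$ maps onto $S_P$ for every $P\in\mathcal C$. The $S_P$ are pairwise non-isomorphic, so $N$ maps onto their direct sum. Lemma \ref{lem:end} leaves two cases.

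\vskip 2mm
\noindent{\bf Case I:} $D_N$ is finite dimensional over $K$.
\vskip 2mm
\noindent The kernel of $p$ on $N^d$ is $\Hom(M,N)$, which is finite dimensional by (\ref{eq:hom}). The rank of $N^d$ over $K[p]$ is finite by Lemma \ref{lem:rank}(2). By Remark \ref{rem:pid}, $N^d/pN^d$ is finite dimensional. This space maps onto $\bigoplus_{P\in\mathcal C}S_P^d/pS_P^d$, so its dimension bounds $|\mathcal C|$.

\vskip 2mm
\noindent{\bf Case II:} $D_N$ contains a transcendental element $\theta$.
\vskip 2mm
\noindent We show that $|\mathcal C|\le2C+1$. Put $L=K(\theta)$. Choose a finitely generated nonzero submodule $N'\subseteq N$ mapping onto every $S_P$, and let $W=LN'\subseteq\widetilde N$. This is a finite dimensional $A_L$-module. Take a composition series
\[ 0=W_0\subset W_1\subset\cdots\subset W_n=W, \]
and let $Q_i$ be the annihilator of $W_i/W_{i-1}$ in $A$. The $Q_i$ are prime, and they are nonzero because $A$ is not PI. Since $\widetilde N$ is critical, $W_1$ lies in every nonzero $A_L$-submodule of $W$. Moreover, over $A_K$ the module $W/W_1$ is locally finite and $W_1$ is not. By Shirshov's theorem, applied to the image of $A_K$ in $\End_L(W_1)$, some $h\in A$ acts on $W_1$ as an operator that is not algebraic over $K$.

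Put $I_0=A$ and $I_j=Q_1Q_2\cdots Q_j$, so that $I_nW=0$. Let $P\in\mathcal C$ with $P\ne Q_1$. We shall find a $j$ such that $Q_j=P$ and $I_{j-1}/I_j$ is large. Distinct curves give distinct values of $j$, so Remark \ref{rem:large} will finish the proof.

Since $P$ has height one, it does not contain $Q_1$. Thus $N'\cap W_1$ maps to zero in $S_P$, and $S_P$ is a subquotient of $W/W_1$. Therefore $P\supseteq Q_2\cdots Q_n$, and so $P=Q_i$ for some $i\ge2$. Write $S=W_i/W_{i-1}$.

Let $R$ be the image of $A_L$ in $\End_L(W)$, and let $R_j$ be the $L$-span of the image of $I_j$. Let $e,f\in R$ be idempotents lifting the identity elements of the simple factors of $R/\operatorname{rad}R$ that correspond to $W_1$ and $S$. If $w$ is a nonzero element of $fW$, then $Rw\supseteq W_1$, and so $eRf\ne0$. Consequently some $R_{j-1}/R_j$ has a simple bimodule subquotient $Y$ with $eYf\ne0$. The left annihilator of $Y$ in $R$ is that of $W_1$, and its right annihilator is that of $S$. As $YQ_j=0$, we have $Q_j\subseteq P$, and hence $Q_j=P$.

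Now $I_{j-1}/I_j$ is a right module over $B=A/P$. Let $Z$ be the centre of $B$, let $E$ be the fraction field of $Z$, and put
\[ G=(I_{j-1}/I_j)\otimes_ZE. \]
We claim that for some $x\in I_{j-1}$, the subspace $AxE$ of $G$ is infinite dimensional over $E$.

Suppose not. Choose finitely many elements of $I_{j-1}$ that span $R_{j-1}/R_j$ over $L$. Their images lie in a finite dimensional $h$-stable $E$-subspace of $G$. After clearing denominators and torsion, we find $z_0,\ldots,z_r\in Z$, with $z_r\ne0$, such that the operator
\[ \xi\ \longmapsto\ \sum_{a=0}^r h^a\xi z_a \]
kills each of these elements in $I_{j-1}/I_j$. The operator therefore vanishes on $Y$. The $z_a$ act on $S$ through the centre of the simple algebra $R/\operatorname{ann}_R S$, and $z_r$ acts non-trivially. They act algebraically over $K$, because $S$ is locally finite over $A_K$. Hence their right actions on $Y$ generate a finite field extension of $K$, over which the left action of $h$ is algebraic. Thus $h$ is algebraic over $K$ on $Y$, and so also on $W_1$. This contradiction proves the claim.

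For such an $x$, let $G_i=V^ixBE\subseteq G$ and $G_{-1}=0$. By (b) each $G_i$ is finite dimensional over $E$, so the $G_i$ increase strictly by Remark \ref{rem:chain}. Choose $x_i\in V^ix$ whose image is not in $G_{i-1}$. The infinite dimensional domain $Z$ acts without torsion on $G/G_{i-1}$, so $x_i$ generates an infinite dimensional right $B$-submodule there. Hence $x_iV^{m-i}$ has dimension at least $m-i+1$ over $k$ in $G_i/G_{i-1}$, for every $m\ge i$. Summing over $0\le i\le m$ gives $\binom{m+2}{2}$. So $I_{j-1}/I_j$ is large. \qed

\vskip 3mm
\noindent{\bf Proof of Theorem \ref{thm:finite}.} Let $P$ be a curve. By Lemma \ref{lem:visible}(3), it is visible in some size $d\in\Sigma$. By Lemma \ref{lem:sides}, it is attached in that size for $A$ or for $A^\op$. Proposition \ref{prop:degenerate}, applied to the appropriate algebra, shows that $P$ is visible in size $d_0$. By Lemma \ref{lem:sides} again, $P$ is attached in size $d_0$ for $A$ or for $A^\op$. Applying Proposition \ref{prop:fixed} to both algebras, we conclude that there are only finitely many curves of height one.

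By Proposition \ref{prop:two}, there are also only finitely many nonzero primes $Q$ with $\GK A/Q>1$. A nonzero prime of infinite codimension is either such a $Q$ or a curve. By (b), a curve that is not of height one contains such a $Q$. These two finite sets of primes therefore have the required property. \qed

\vskip 3mm
\noindent{\bf Proof of Theorem \ref{thm:main}.} Suppose that $A$ is not PI and has no nonzero nil ideal. Let $H$ be the intersection of the finitely many primes supplied by Theorem \ref{thm:finite}, taking $H=A$ if there are none. Since $A$ is prime, $H\ne0$. By Proposition \ref{prop:criterion}, $A$ is primitive. \qed

\medskip
The description of primitive ideals in the introduction follows by applying Theorem \ref{thm:main} to the prime factor rings of $A$ and using (d).

\end{document}
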